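\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Real polynomials with prescribed ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real polynomial, Hurwitz existence problem, real Hurwitz number, plane tree}

\begin{document}

\begin{abstract}
We solve the Hurwitz existence problem for real polynomials. Given finitely many critical values, real or in conjugate pairs, and a ramification profile over each of them, we decide whether a real polynomial has these invariants. The answer is a short list of linear inequalities, together with three families of exceptions (Theorems~\ref{thm:odd} and~\ref{thm:even}). We also count these polynomials, without signs (Theorem~\ref{thm:count}). Both results come from a product formula for the number of real polynomials whose real and non-real critical points have prescribed values and multiplicities (Theorem~\ref{thm:product}).
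\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $P$ be a polynomial of degree $n\geq2$. For $w\in\CC$, the multiplicities of the roots of $P-w$ form a partition of $n$, called the \emph{profile} of $w$. The critical values are the points whose profile is not $(1,\dots,1)$. Their profiles are tied by the Riemann--Hurwitz relation, which expresses that $P'$ has $n-1$ roots. If $P$ is real, conjugate points moreover have the same profile.

Two classical theorems produce polynomials with prescribed critical values.

The first is due to Thom \cite{Th}: over $\CC$, the Riemann--Hurwitz relation is the only obstruction. The number of solutions is given by a product formula of Goulden and Jackson \cite{GJ}. But it can happen that none of the solutions is real, even if all the critical values are.

The second is due to Davis \cite{Da}, see also \cite{MT,BMS}. It gives a real polynomial whose successive critical values follow any prescribed zigzag. All the critical points of this polynomial are real, and the theorem says nothing about non-real ones.

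The real version of the enumeration of polynomials goes back to Arnold (\cite[Problem 1991-2]{Ar}, see \cite[\S1.1]{IZ}). Generic real polynomials were studied in \cite{Ar2,Ba,CF}, and generic real rational functions in \cite{NSV}. For arbitrary profiles there are algorithms, based on characters \cite{Ca} or on tropical covers \cite{MR}. Itenberg and Zvonkine \cite{IZ} found a signed count of real polynomials which does not depend on the order of the critical values, see also \cite{Di}. A real polynomial exists when this count is non-zero. However, the count often vanishes while real polynomials exist, and it cannot decide existence, which does depend on the order. To our knowledge the following question has remained open. We answer it in all cases.

\begin{center}
\emph{Which critical values and profiles are those of a real polynomial,\\ and how many real polynomials have them?}
\end{center}

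\subsection{Definitions.}
For a partition $\lambda$, let $|\lambda|$ be the sum of its parts, $\ell(\lambda)$ their number, and $v(\lambda)=|\lambda|-\ell(\lambda)$. The partition is \emph{trivial} if $v(\lambda)=0$. Let $\HH$ be the open upper half-plane.

A \emph{real branch datum} $\Lambda$ of degree $n\geq2$ consists of real numbers $w_1<\dots<w_k$, distinct points $u_1,\dots,u_q$ of $\HH$, and non-trivial partitions $\lambda_1,\dots,\lambda_k$, $\kappa_1,\dots,\kappa_q$ of $n$ such that
\begin{equation}\label{eq:RH}
\sum_{i=1}^{k}v(\lambda_i)+2\sum_{j=1}^{q}v(\kappa_j)=n-1 .
\end{equation}
A polynomial is \emph{normalized} if it is monic and the sum of its roots is zero. We denote by $N(\Lambda)$ the number of normalized real polynomials of degree $n$ with profile $\lambda_i$ over $w_i$ and profile $\kappa_j$ over $u_j$ and $\bar u_j$. We call $\Lambda$ \emph{realizable} if $N(\Lambda)>0$.

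The normalization is harmless. A real polynomial with positive leading coefficient is normalized by a unique substitution $z\mapsto az+b$ with $a>0$ and $b\in\RR$. If the leading coefficient of $P$ is negative, one considers $-P$.

Existence is governed by the following numbers:
\begin{itemize}
\item $e_i$, the number of even parts of $\lambda_i$;
\item $\alpha_i$, the number of odd integers which occur an odd number of times in $\lambda_i$;
\item $\beta_i$, the number of even integers which occur an odd number of times in $\lambda_i$.
\end{itemize}
The exceptions all belong to the following class.

\begin{defn}
The datum $\Lambda$ is \emph{paired} if $q=0$, some $\lambda_i$ has a part greater than $2$, and every integer greater than $2$ occurs an even number of times in each $\lambda_i$.
\end{defn}

\subsection{Odd degree.}
If $n$ is odd, we put
\[
A_i=\sum_{j<i}e_j,\qquad B_i=\sum_{j>i}e_j .
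\]

\begin{thm}\label{thm:odd}
A real branch datum $\Lambda$ of odd degree is realizable if and only if
\begin{equation}\label{eq:odd}
\alpha_i\leq 1+2\min(A_i,B_i)\quad\text{and}\quad \alpha_i+\beta_i\leq 1+A_i+B_i\qquad(1\leq i\leq k),
\end{equation}
and $\Lambda$ belongs to neither of the following families.
\begin{enumerate}[{\rm(E1)}]
\item $\Lambda$ is paired and at most one of the $\lambda_i$ has an even part.
\item $\Lambda$ is paired, $k=2$, and either one of $\lambda_1,\lambda_2$ has exactly one even part, or all the even parts of $\lambda_1$ and $\lambda_2$ are equal to $2$.
\end{enumerate}
\end{thm}

For instance, the datum $(3,3,1)$, $(2,2,1,1,1)$ of degree $7$ satisfies \eqref{eq:odd} and belongs to (E1). Note that the profiles over the non-real critical values impose no condition.

\subsection{Even degree.}
A monic polynomial of even degree is bounded below on $\RR$, and this changes the inequalities slightly. By \eqref{eq:RH}, at most one of the $\lambda_i$ has only even parts. Let $i_0$ be its index if it exists, and $i_0=1$ otherwise. For $i\geq i_0$ we put
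\[
A_i=\sum_{i_0\leq j<i}e_j,\qquad B_i=1+\sum_{j>i}e_j .
\]

\begin{thm}\label{thm:even}
A real branch datum $\Lambda$ of even degree is realizable if and only if
\begin{equation}\label{eq:even}
\begin{cases}
\alpha_i=\beta_i=0 &\text{for } i<i_0,\\
\alpha_i\leq 2\min(A_i,B_i)\ \text{ and }\ \alpha_i+\beta_i\leq A_i+B_i &\text{for } i\geq i_0,\\
\beta_i<A_i+B_i &\text{for } i\geq i_0 \text{ with } \alpha_i=0<A_i,
\end{cases}
\end{equation}
and $\Lambda$ does not belong to the following family.
\begin{enumerate}
\item[{\rm(E3)}] $\Lambda$ is paired, $k=2$, all the odd parts of $\lambda_2$ are equal to $1$, the number $e_1$ is odd, and either $e_1=1$ or all the even parts of $\lambda_1$ and $\lambda_2$ are equal to $2$.
\end{enumerate}
\end{thm}

\subsection{Enumeration.}
We first prescribe which critical points are real. A \emph{snake} is a possibly empty sequence $\sigma=((y_1,m_1),\dots,(y_r,m_r))$, with $y_j\in\RR$ and integers $m_j\geq2$, such that
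\[
(-1)^{\sum_{l>j}(m_l-1)}\,(y_{j+1}-y_j)>0\qquad(1\leq j<r).
\]
Its \emph{degree} is $n_0=1+\sum(m_j-1)$. The values and multiplicities of the real critical points of a monic real polynomial, read from left to right, form a snake. By the theorem of Davis (Lemma~\ref{lem:davis}), each snake $\sigma$ belongs to a unique normalized real polynomial $P_\sigma$ of degree $n_0$. For $u\in\CC$, let $R_u$ be the number of roots of $P_\sigma-u$ in $\HH$. This number can be read off the snake (Lemma~\ref{lem:half}).

Let $Z$ be a finite multiset of pairs $(u,m)$, with $u\in\CC$ and $m\geq2$ an integer. It prescribes the values and multiplicities of the critical points in $\HH$. Let $U$ be the set of values which occur in $Z$, and put $V=\sum_{(u,m)\in Z}(m-1)$. For a partition $\nu$, we put
\[
T(\nu)=\frac{|\nu|\,(\ell(\nu)-1)!}{|\Aut\nu|}.
\]

\begin{thm}\label{thm:product}
Let $N(\sigma,Z)$ be the number of normalized real polynomials with snake $\sigma$ whose critical points in $\HH$ are described by $Z$.
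\begin{enumerate}[{\rm i)}]
\item If, for some $u\in U$, the multiplicities prescribed over $u$ have sum greater than $R_u+V$, then $N(\sigma,Z)=0$.
\item Otherwise, complete these multiplicities by ones to a partition $\nu_u$ of $R_u+V$. Then
\begin{equation}\label{eq:product}
N(\sigma,Z)=\Bigl(1-\sum_{u\in U}\frac{v(\nu_u)}{|\nu_u|}\Bigr)\prod_{u\in U}T(\nu_u).
\end{equation}
This number is zero if and only if $Z$ is non-empty and $R_u=0$ for all $u\in U$.
\end{enumerate}
\end{thm}

Applied to the profiles of a complex polynomial of degree $n$, the right side of \eqref{eq:product} becomes $\frac1n\prod T(\lambda)$. This is the formula of Goulden and Jackson.

We return to a branch datum $\Lambda$ of degree $n$. Let $\eps=1$ if $n$ is odd and $\eps=0$ if $n$ is even.

\begin{defn}\label{def:shape}
A \emph{shape} of $\Lambda$ consists of integers $a_i,b_i,p_i\geq0$ and decompositions $\lambda_i=\mu_i\cup\nu_i\cup\nu_i$, for $1\leq i\leq k$, with the following properties.
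\begin{enumerate}[(S1)]
\item There are integers $x_0=0,x_1,\dots,x_k=1-\eps$ such that $x_{i-1}=p_i+a_i$ and $x_i=p_i+b_i$.
\item The partition $\mu_i$ has $a_i+b_i$ even parts and $2p_i+\eps$ odd parts.
\item If $\eps=0$ and $p_i=0$, then $a_i=0$.
\end{enumerate}
The \emph{weight} of the shape is the positive integer
\[
W=\prod_{i=1}^{k}\binom{p_i+b_i}{b_i}\binom{p_i+a_i+\eps-1}{a_i}\frac{(a_i+b_i)!\,(2p_i+\eps)!}{|\Aut\mu_i|}.
\]
A \emph{splitting} of $\Lambda$ is a choice of decompositions $\kappa_j=\kappa_j^+\cup\kappa_j^-$ with $|\kappa_j^+|=\lceil n/2\rceil$, for $1\leq j\leq q$.
\end{defn}

Here $\mu_i$ lists the multiplicities of the real preimages of $w_i$. Among these there are $a_i$ local maxima and $b_i$ local minima.

\begin{thm}\label{thm:count}
For every real branch datum $\Lambda$,
\begin{equation}\label{eq:count}
N(\Lambda)=\sum_{\text{\rm shapes}}\ \sum_{\text{\rm splittings}}W\cdot\Bigl(1-\sum_{\nu}\frac{v(\nu)}{|\nu|}\Bigr)\prod_{\nu}T(\nu),
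\end{equation}
where $\nu$ runs through the $k+2q$ partitions $\nu_i$, $\kappa_j^+$, $\kappa_j^-$. Each term of the double sum is a non-negative integer.
\end{thm}

\subsection{Applications.}
We state three consequences, in odd degree for simplicity.

\smallskip
\paragraph{\bf Order of the critical values.}
The first one is an existence result which, like the signed count, is insensitive to the order.

\begin{prop}\label{prop:order}
A real branch datum of odd degree is realizable for every ordering of $\lambda_1,\dots,\lambda_k$ if and only if it belongs neither to {\rm(E1)} nor to {\rm(E2)} and
\[
\alpha_i=1\quad\text{and}\quad\beta_i\leq\sum_{j\neq i}e_j\qquad(1\leq i\leq k).
\]
In every odd degree $n\geq7$ there is such a datum whose signed count is zero.
\end{prop}

\paragraph{\bf Symmetric plane trees.}
The case of two critical values has a combinatorial meaning.

\begin{prop}\label{prop:trees}
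Let $\lambda_1,\lambda_2$ be non-trivial partitions of an odd number $n$, with $\ell(\lambda_1)+\ell(\lambda_2)=n+1$. They are the black and white degrees of a bicoloured plane tree with a colour-preserving mirror symmetry if and only if $\alpha_1=\alpha_2=1$, $\beta_1\leq e_2$, $\beta_2\leq e_1$, and the pair belongs neither to {\rm(E1)} nor to {\rm(E2)}.
\end{prop}

\paragraph{\bf Fields of definition.}
Finally, the obstructions have an arithmetic consequence.

\begin{prop}\label{prop:fields}
Let $P$ be a polynomial of odd degree over a number field $K$, whose critical values are rational. If its profiles violate \eqref{eq:odd}, or belong to {\rm(E1)} or {\rm(E2)}, then $K$ is totally imaginary. This applies for example to the profiles $\lambda_1=\lambda_2=(3^{2a},1^{2a+1})$, for every $a\geq1$.
\end{prop}

\subsection{Organization of the article.}
We regard the restriction of a real polynomial to $\overline\HH$ as a surface spread over the plane. We show that it is obtained from the surface of $P_\sigma$ by gluing slit planes along a tree, and we count these trees. It then remains to decide which snakes are compatible with a branch datum, and when the planes can be attached to one of them. The first problem gives the inequalities and the second gives the exceptional families.

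Section~\ref{sec:tools} collects the tools. Section~\ref{sec:glue} contains the gluing and the proof of Theorem~\ref{thm:product}. Theorems~\ref{thm:odd}, \ref{thm:even} and~\ref{thm:count} are proved in Section~\ref{sec:data}, and the applications in Section~\ref{sec:appl}.

\subsection{Conventions.}
The \emph{multiplicity} of a point is the local degree of the polynomial there. Partitions are multisets and may be empty. Their union is denoted by $\cup$, and $m^c$ stands for $c$ parts equal to $m$. If the distinct parts of $\nu$ occur $c_1,c_2,\dots$ times, then $|\Aut\nu|=c_1!\,c_2!\cdots$. A trivial partition has $T(\nu)=1$ and $v(\nu)/|\nu|=0$, and we give the same values to the empty partition. We put $\binom{-1}{0}=1$.

\section{Toolbox}\label{sec:tools}

We recall the theorem of Davis in Section~\ref{sec:davis} and explain how to recognize a real polynomial in Section~\ref{sec:double}. In Section~\ref{sec:attach} we count the combinatorial objects which will describe our gluings.

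\subsection{Polynomials with real critical points}\label{sec:davis}
We need the theorem of Davis for arbitrary multiplicities. We include a proof, which follows the method of Douady and Sentenac (see the appendix of \cite{MT} and \cite[\S3]{BMS}).

\begin{lem}\label{lem:davis}
Every snake $\sigma$ of degree $n_0$ is the snake of a unique normalized real polynomial $P_\sigma$ of degree $n_0$.
\end{lem}

\begin{proof}
This is clear for $r\leq1$. Let $r\geq2$. For $\xi_1<\dots<\xi_r$, let $P$ be a primitive of $n_0\prod(z-\xi_l)^{m_l-1}$. The numbers $s_j=|P(\xi_{j+1})-P(\xi_j)|$ depend only on the gaps $g_j=\xi_{j+1}-\xi_j$. It is enough to show that $\Phi\colon g\mapsto s$ is a bijection of $\RR_{>0}^{r-1}$. Indeed, the remaining translation and additive constant are fixed by the normalization and by $y_1$.

The map $\Phi$ is homogeneous of degree $n_0$. It extends continuously to the closed orthant, where $s_j=0$ if and only if $g_j=0$. Hence it is proper.

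Consider a variation $(\dot\xi_l)$ which does not change $s$ to first order. The variation $\dot P$ has degree at most $n_0-1$ and takes the same value $c$ at all the $\xi_l$. Its derivative vanishes to order at least $m_l-2$ at $\xi_l$. So $\dot P-c$ vanishes to order at least $m_l-1$ there, and $\dot P-c=tP'$ for a constant $t$. Comparing the residues of $\dot P'/P'$ and $tP''/P'$ gives $\dot\xi_l=-t$ for all $l$, so the gaps do not move.

Thus $\Phi$ is a proper local diffeomorphism of the open orthant. Since the orthant is connected and simply connected, $\Phi$ is a bijection.
\end{proof}

Let $P$ be any monic real polynomial with snake $\sigma$. Its degree has the parity of $n_0$, so the restrictions of $P$ and $P_\sigma$ to $\RR$ differ by an increasing homeomorphism. In particular, the real roots of $P-w$ and of $P_\sigma-w$ have the same multiplicities, for every $w\in\RR$.

\begin{lem}\label{lem:half}
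Let $P$ be a monic real polynomial of degree $n$. The number of roots of $P-u$ in $\HH$, with multiplicity, is $\lceil n/2\rceil$ if $u\in\HH$ and $\lfloor n/2\rfloor$ if $\bar u\in\HH$. If $u$ is real and $P-u$ has $\rho$ real roots with multiplicity, this number is $(n-\rho)/2$.
\end{lem}

\begin{proof}
No root crosses $\RR$ while $u$ moves in $\HH$. For $u=it$ with $t\to+\infty$, the arguments of the roots tend to the numbers $(\frac\pi2+2\pi j)/n$ with $0\leq j<n$, and $\lceil n/2\rceil$ of them lie in $(0,\pi)$. The other two cases follow by conjugation.
\end{proof}

\subsection{Doubling}\label{sec:double}
Let $S$ be a connected bordered Riemann surface whose boundary is a single line, oriented so that $S$ lies on its left. Let $f\colon S\to\CC$ be a proper holomorphic map which is real on the boundary and tends to $+\infty$ at its positive end. By reflection, $f$ extends to a proper holomorphic map $\tilde f$ on the double $\tilde S$.

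\begin{lem}\label{lem:double}
Suppose that $\tilde f$ has degree $n$ and total ramification $n-1$. Then there is a unique isomorphism from $S$ to $\overline\HH=\HH\cup\RR$ which turns $f$ into a normalized real polynomial.
\end{lem}

\begin{proof}
The surface $\tilde S$ is a compact Riemann surface with finitely many punctures. Its Euler characteristic is $n-(n-1)=1$. Hence $\tilde S\cong\CC$ and $\tilde f$ is a polynomial. An antiholomorphic involution of $\CC$ is a reflection in a line, so we may choose the coordinate in such a way that $S=\overline\HH$. Then $f$ is a real polynomial with positive leading coefficient. The coordinate is unique up to $z\mapsto az+b$ with $a>0$ and $b\in\RR$, and exactly one choice normalizes $f$.
\end{proof}

\subsection{Attachments}\label{sec:attach}
Fix $\sigma$ and $Z$ as in Theorem~\ref{thm:product}. We label the elements of $Z$, so that $Z$ becomes a set whose elements $z$ have a value $u_z$ and a multiplicity $m_z$. Let $Z_u$ be the subset of elements with value $u$, and put
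\[
c_u=|Z_u|,\qquad v_u=\sum_{z\in Z_u}(m_z-1),\qquad d_u=R_u+V .
\]
Our building blocks are of two kinds:
\begin{itemize}
\item the \emph{base}, which is $\overline\HH$ with the map $P_\sigma$;
\item the $V$ \emph{planes} $\CC_{z,j}$, for $z\in Z$ and $1\leq j<m_z$, each with the identity map.
\end{itemize}
A \emph{site over $u\in U$} is either a point of $\HH\cap P_\sigma^{-1}(u)$ in the base, or the point $u$ of a plane $\CC_{z,j}$ with $u_z\neq u$. As $P_\sigma$ has no critical point in $\HH$, the number of sites over $u$ is
\[
s_u=R_u+V-v_u=d_u-v_u .
\]
An \emph{attachment} is an injective map $\varphi$ which sends each $z\in Z$ to a site over $u_z$. If $\varphi(z)$ lies in a plane $\CC_{z',j}$, we call $z'$ the \emph{parent} of $z$. The attachment is \emph{acyclic} if the parent map has no cycle.

\begin{lem}\label{lem:attach}
If $c_u>s_u$ for some $u$, there is no attachment. Otherwise the number of acyclic attachments is
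\[
\Bigl(1-\sum_{u\in U}\frac{v_u}{d_u}\Bigr)\prod_{u\in U}\frac{d_u\,(s_u-1)!}{(s_u-c_u)!}.
\]
\end{lem}

\begin{proof}
The first assertion is clear. For the second we use inclusion--exclusion on cycles, as in the combinatorial proofs of multivariate Lagrange inversion \cite{Ge}.

Consider the pairs $(\varphi,Y)$, where $\varphi$ is an attachment and $Y\subset Z$ is a union of cycles of its parent map. Give such a pair the sign $(-1)^{\gamma}$, where $\gamma$ is the number of cycles in $Y$. For fixed $\varphi$ the signs add up to $1$ if $\varphi$ is acyclic, and to $0$ otherwise. So we must compute the signed number of pairs.

Suppose that $Y$ contains two elements with the same value. Take the first two such elements, for an order on pairs fixed in advance, and exchange their sites. We obtain an attachment whose parent map still permutes $Y$, and this permutation has been multiplied by a transposition. This is a sign-reversing involution. Therefore only the pairs in which the elements of $Y$ have distinct values contribute.

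Let $J\subset U$ be the set of these values. Such a pair is given by three choices.
\begin{enumerate}[(a)]
\item A permutation of $J$, induced by the parent map. It has no fixed point, since an element and its parent have different values.
\item For each $u\in J$, the element $z\in Y\cap Z_u$ together with the plane $\CC_{z,j}$ which carries the site of its child in $Y$. There are $v_u$ possibilities.
\item The sites of the other elements. Over $u$ there are $(s_u-1)!/(s_u-c_u)!$ possibilities if $u\in J$, and $s_u$ times as many if $u\notin J$.
\end{enumerate}
The signed number of permutations in (a) is the determinant of the matrix of size $|J|$ with $0$ on the diagonal and $-1$ elsewhere. This determinant is $1-|J|$. Hence the signed number of pairs is $\prod_u (s_u-1)!/(s_u-c_u)!$ multiplied by
\[
\sum_{J\subset U}(1-|J|)\prod_{u\in J}v_u\prod_{u\notin J}s_u
=\Bigl(1-\sum_{u\in U}\frac{v_u}{v_u+s_u}\Bigr)\prod_{u\in U}(v_u+s_u).
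\]
The lemma follows because $v_u+s_u=d_u$.
\end{proof}

\section{Real polynomials with prescribed critical points}\label{sec:glue}

In this section we prove Theorem~\ref{thm:product}. Building a polynomial from slit planes is classical, and is done in \cite[\S3]{MT} when all critical points are real. Here the slits start from the non-real critical points only.

For each $u\in U$ we choose a half-line $\gamma_u$ starting at $u$. Its direction is $e^{i\theta}$ if $\operatorname{Im}u\geq0$, and $e^{-i\theta}$ otherwise. For a generic $\theta\in(0,\pi)$ these half-lines are pairwise disjoint. Moreover $\gamma_u\setminus\{u\}$ does not meet $\RR$.

A \emph{labelled polynomial} is a polynomial counted by $N(\sigma,Z)$, together with a bijection from $Z$ to its critical points in $\HH$ which respects values and multiplicities.

\begin{prop}\label{prop:bijection}
Labelled polynomials are in bijection with acyclic attachments.
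\end{prop}

We describe the two directions of the bijection in turn.

\subsection{Gluing}
Let $\varphi$ be an acyclic attachment and let $z\in Z$ have value $u$ and multiplicity $m$. We slit the block containing $\varphi(z)$ along the lift of $\gamma_u$ which starts at $\varphi(z)$. If this block is the base, the lift stays in $\HH$, because $P_\sigma$ is real on $\RR$. In particular it meets no critical point. We also slit the planes $\CC_{z,1},\dots,\CC_{z,m-1}$ along $\gamma_u$.

We do this for all $z$. In each block the slits are pairwise disjoint, since they lie over different half-lines or start from different points. Each slit joins an interior point to infinity, so the slit blocks are connected.

We now glue the $m$ slits associated with $z$ cyclically, identifying points with the same image in $\CC$. The order is such that a counterclockwise turn around the common endpoint passes through the block of $\varphi(z)$ and then through $\CC_{z,1},\dots,\CC_{z,m-1}$.

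We obtain a bordered Riemann surface with a proper holomorphic map to $\CC$. It is connected because $\varphi$ is acyclic. Its interior critical points are the endpoints of the slits, and they have the values and multiplicities prescribed by $Z$. Near its boundary the map is $P_\sigma$. Its double has degree $n_0+2V$ and total ramification $n_0-1+2V$. By Lemma~\ref{lem:double}, it defines a labelled polynomial.

\subsection{Cutting}
Let $P$ be a labelled polynomial. Its degree is $n=n_0+2V$. At the critical point labelled $z$ there start $m_z$ lifts of $\gamma_{u_z}$. They stay in $\HH$, meet no other critical point, and tend to infinity. We call their union the \emph{star} of $z$. Distinct stars are disjoint.

By the Jordan curve theorem, the star of $z$ divides $\overline\HH$ into $m_z$ components, one for each sector between consecutive lifts. Adding the stars one at a time, we see that their union has $1+V$ complementary components, and that the incidence graph between stars and components is a tree. We root this tree at the component $D_0$ which contains $\RR$.

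Let $D$ be a component. For each adjacent star, $D$ contains exactly one sector. In the closure of $D$ we identify the two lifts which bound each of these sectors, according to the values of $P$. This gives a connected Riemann surface $\widehat D$, with a boundary if $D=D_0$, and a proper holomorphic map $\widehat P\colon\widehat D\to\CC$. Near its apex, each sector is mapped bijectively onto a slit neighbourhood of the critical value. So $\widehat P$ has no interior critical point.

If $D\neq D_0$, then $\widehat P$ is an unramified covering of $\CC$, hence an isomorphism. There are $V$ such components. It follows that the double of $\widehat D_0$ has degree $n-2V=n_0$. Its critical points are the real critical points of $P$. By Lemmas~\ref{lem:double} and~\ref{lem:davis}, there is a unique isomorphism between $(\widehat D_0,\widehat P)$ and the base.

In the rooted tree, the star of $z$ has one component on the side of the root and $m_z-1$ other components. We identify the latter, in counterclockwise order starting after the former, with $\CC_{z,1},\dots,\CC_{z,m_z-1}$. We define $\varphi(z)$ as the apex of the sector on the side of the root.

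Different stars give different apexes. Thus $\varphi$ is injective. For the same reason, if $\varphi(z)$ lies in $\CC_{z',j}$, then it is not the point $u_{z'}$ of this plane, so $u_z\neq u_{z'}$ and $\varphi(z)$ is a site. Finally $\varphi$ is acyclic because it comes from a tree.

\subsection{Proof of the product formula}
The stars of a glued surface are its seams, and gluing the pieces $\widehat D$ restores $\overline\HH$. So the two constructions are inverse to each other. This proves Proposition~\ref{prop:bijection}.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The multiplicities prescribed over $u$ have sum $v_u+c_u$. This exceeds $d_u$ exactly when $c_u>s_u$, which gives i).

In case ii), the partition $\nu_u$ has $s_u-c_u$ ones, $s_u$ parts in all, and $v(\nu_u)=v_u$. Each polynomial has $\prod_u|\Aut\nu_u|/(s_u-c_u)!$ labellings. Dividing the number in Lemma~\ref{lem:attach} by this one gives \eqref{eq:product}. If $Z$ is non-empty, then
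\[
1-\sum_{u\in U}\frac{v_u}{d_u}=\sum_{u\in U}v_u\Bigl(\frac1V-\frac1{R_u+V}\Bigr),
\]
and this vanishes if and only if all the $R_u$ vanish.
\end{proof}

\section{Real branch data}\label{sec:data}

We fix a real branch datum $\Lambda$. In Section~\ref{sec:line} we count the snakes which can occur and deduce Theorem~\ref{thm:count}. In Section~\ref{sec:ineq} we decide when a shape exists. The existence theorems are completed in Section~\ref{sec:nonreal} for $q\geq1$ and in Section~\ref{sec:exc} for $q=0$.

\subsection{The restriction to the real line}\label{sec:line}
Let $\sigma$ be a snake with values in $\{w_1,\dots,w_k\}$ whose degree has the parity of $n$. Let $\mu_i$ be the partition formed by the multiplicities of the real roots of $P_\sigma-w_i$. We call $\sigma$ \emph{compatible} with $\Lambda$ if each $\lambda_i$ has the form $\mu_i\cup\nu_i\cup\nu_i$. The snake of a polynomial counted by $N(\Lambda)$ is compatible.

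\begin{lem}\label{lem:snakes}
A compatible snake defines a shape, in which $a_i$ and $b_i$ are the numbers of local maxima and minima of $P_\sigma$ with value $w_i$. A shape of weight $W$ comes from exactly $W$ compatible snakes.
\end{lem}

\begin{proof}
We sweep the graph by levels, as in the enumeration of permutations by peaks and valleys \cite{FV}. Consider the continuous functions $f\colon\RR\to\RR$ with finitely many intervals of strict monotonicity, whose local extrema have values among the $w_i$, and which have the same limits at $\pm\infty$ as $x^n$. We take them up to increasing homeomorphisms of the source.

Choose $t_0<w_1<t_1<\dots<w_k<t_k$. The set $\{f<t_i\}$ has $\eps$ unbounded components. Let $x_i$ be the number of bounded ones. Then $x_0=0$ and $x_k=1-\eps$. A component of $\{f<t_i\}$ is of one of two kinds.
\begin{itemize}
\item It contains no component of $\{f<t_{i-1}\}$. Then it is bounded and contains a single preimage of $w_i$, which is a local minimum.
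\item It contains $c\geq1$ components of $\{f<t_{i-1}\}$. These are separated by $c-1$ local maxima with value $w_i$. The other preimages of $w_i$ are one crossing near each finite endpoint.
\end{itemize}
Let there be $b_i$ components of the first kind and $p_i+\eps$ of the second, and let $a_i$ be the number of maxima with value $w_i$. Then (S1) and (S3) hold, and $f$ crosses the level $w_i$ at $2p_i+\eps$ points.

The function $f$ is determined by the way these intervals are nested, and every nesting occurs. To pass from $t_i$ to $t_{i-1}$, we choose the $b_i$ components of the first kind among the $p_i+b_i$ bounded ones. Then we distribute $a_i$ maxima among the remaining $p_i+\eps$ components. This gives the two binomial coefficients in $W$.

A snake with partitions $\mu_i$ is the same thing as such a function together with multiplicities at the preimages of the $w_i$. The even parts of $\mu_i$ go to the extrema and the odd parts to the crossings. This requires (S2) and gives the last factor of $W$.
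\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A polynomial counted by $N(\Lambda)$ has a compatible snake $\sigma$. By Lemma~\ref{lem:half} it also defines a splitting: $\kappa_j^+$ and $\kappa_j^-$ are the multiplicities of the preimages of $u_j$ and of $\bar u_j$ in $\HH$. Its critical points in $\HH$ are then described by the multiset $Z$ formed by the parts greater than $1$ of $\nu_i$, $\kappa_j^+$, $\kappa_j^-$, placed over $w_i$, $u_j$, $\bar u_j$ respectively.

Conversely, take a compatible snake and a splitting, and define $Z$ in this way. Relation \eqref{eq:RH} gives $n_0+2V=n$. So every polynomial counted by $N(\sigma,Z)$ is counted by $N(\Lambda)$. By Lemma~\ref{lem:half},
\begin{equation}\label{eq:sizes}
R_{w_i}+V=\frac{n_0-|\mu_i|}{2}+V=|\nu_i|,\qquad R_{u_j}+V=|\kappa_j^+|,\qquad R_{\bar u_j}+V=|\kappa_j^-| .
\end{equation}
Hence we are in case ii) of Theorem~\ref{thm:product}, and the partitions $\nu_u$ are the non-trivial ones among the $\nu_i$ and $\kappa_j^\pm$. The trivial ones do not affect \eqref{eq:count}. We conclude by Lemma~\ref{lem:snakes}.
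\end{proof}

\begin{ex}
Let $\lambda_1=(4,2,2)$, $\lambda_2=(2,2,1^4)$ and $q=0$. There are two shapes. The first has $\mu_1=(4,2,2)$, $\mu_2=(2,2,1,1)$ and weight $3$. Its partitions $\nu_i$ are trivial, so it contributes $3$. The second has $\mu_1=(4)$, $\mu_2=(1,1)$, $\nu_1=(2)$, $\nu_2=(2,1)$ and weight $1$. It contributes $(1-\frac12-\frac13)\cdot2\cdot3=1$. Thus $N(\Lambda)=4$.

If the two partitions are exchanged, the only shape has $\nu_1=(2,1,1)$ and $\nu_2=(2)$. Then $N(\Lambda)=(1-\frac14-\frac12)\cdot4\cdot2=2$.
\end{ex}

\subsection{Existence of shapes}\label{sec:ineq}
To treat both parities together, we put $i_0=1$ when $n$ is odd. In both cases $A_i=\sum_{i_0\leq j<i}e_j$ and $B_i=1-\eps+\sum_{j>i}e_j$.

\begin{prop}\label{prop:shape}
The datum $\Lambda$ has a shape if and only if it satisfies \eqref{eq:odd} when $n$ is odd, and \eqref{eq:even} when $n$ is even.
\end{prop}

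\begin{proof}
In a decomposition $\lambda_i=\mu_i\cup\nu_i\cup\nu_i$, the partition $\mu_i$ consists of one copy of each integer which occurs an odd number of times, and of any number of the remaining pairs of equal parts. Note that $\alpha_i\equiv\ell(\lambda_i)-e_i\equiv\eps$ and $\beta_i\equiv e_i$ modulo $2$. So a decomposition satisfying (S2) exists if and only if
\begin{equation}\label{eq:S2}
\alpha_i\leq 2p_i+\eps\leq\ell(\lambda_i)-e_i,\qquad \beta_i\leq a_i+b_i\leq e_i,\qquad a_i+b_i\equiv e_i \pmod 2 .
\end{equation}

\emph{Necessity.} Consider a shape. If $i_0>1$, then $\lambda_{i_0}$ has no odd part, so $p_{i_0}=0$, and $x_{i_0-1}=0$ by (S3). For even $n$, conditions (S1) and (S3) show that $x_i=0$ implies $a_i=b_i=p_i=x_{i-1}=0$. So $\mu_i$ is empty for $i<i_0$, and $\alpha_i=\beta_i=0$ there.

In all cases $x_{i_0-1}=0$, $x_k=1-\eps$ and $|x_i-x_{i-1}|=|b_i-a_i|\leq e_i$. Therefore $x_{i-1}\leq A_i$ and $x_i\leq B_i$ for $i\geq i_0$. It follows that
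\[
\alpha_i\leq\eps+2p_i\leq\eps+2\min(A_i,B_i),\qquad
\alpha_i+\beta_i\leq\ell(\mu_i)=\eps+x_{i-1}+x_i\leq\eps+A_i+B_i .
\]
Suppose that $\eps=0$, $\alpha_i=0<A_i$ and $\beta_i=A_i+B_i$. Then $x_{i-1}=A_i>0$ and $\mu_i$ has only even parts. So $p_i=0$ and $a_i>0$, contrary to (S3).

\smallskip
\emph{Sufficiency.} We choose the $x_i$ as large as the above bounds allow. Put $x_i=0$ for $i<i_0$ and $x_i=\min(A_i+e_i,B_i)$ for $i\geq i_0$. For $i<i_0$ we take $a_i=b_i=p_i=0$.

We have $v(\lambda_i)\equiv e_i$, so \eqref{eq:RH} gives $\sum e_i\equiv1-\eps$ modulo $2$. Since $e_i$ is even for $i<i_0$, we get $x_k=1-\eps$ and $A_i+e_i\equiv B_i$ for $i\geq i_0$. Fix $i\geq i_0$. As $x_{i-1}=\min(A_i,B_i+e_i)$, we have
\begin{gather*}
\min(x_{i-1},x_i)=\min(A_i,B_i),\qquad |x_i-x_{i-1}|\leq e_i,\\
x_{i-1}+x_i=\min\bigl(A_i+B_i,\ e_i+2\min(A_i,B_i)\bigr)\equiv e_i \pmod 2 .
\end{gather*}
Moreover $e_j\leq v(\lambda_j)$ for all $j$, so \eqref{eq:RH} gives
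\begin{equation}\label{eq:room}
\eps+x_{i-1}+x_i\leq\eps+A_i+B_i\leq1+\sum_{j\neq i}v(\lambda_j)\leq\ell(\lambda_i).
\end{equation}

Let $p'=(\alpha_i-\eps)/2$, except that $p'=1$ if $\eps=0$ and $\alpha_i=0<A_i$. Let $p''=(x_{i-1}+x_i-e_i)/2$. We claim that both $p=p'$ and $p=p''$ satisfy
\begin{equation}\label{eq:upper}
p\leq\min(x_{i-1},x_i),\qquad 2p+\eps\leq\ell(\lambda_i)-e_i,\qquad 2p+\beta_i\leq x_{i-1}+x_i .
\end{equation}
For $p''$ these follow respectively from $|x_i-x_{i-1}|\leq e_i$, from \eqref{eq:room} and from $\beta_i\leq e_i$.

For $p'$, the hypotheses give $p'\leq\min(A_i,B_i)$ and $2p'+\beta_i\leq A_i+B_i$. In the special case $\alpha_i=0<A_i$ we use here $B_i\geq1$, the strict inequality in \eqref{eq:even}, and $\beta_i\equiv A_i+B_i$. Together with $\beta_i\leq e_i$, this gives the first and third inequalities. The second is clear except in the special case. There $i>i_0$, so $\lambda_i$ has an odd part, and hence at least two. The claim is proved.

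Now put $p_i=\max(p',p'')$, $a_i=x_{i-1}-p_i$ and $b_i=x_i-p_i$. These integers are non-negative and satisfy (S1). They satisfy \eqref{eq:S2} by \eqref{eq:upper} and the definition of $p_i$. Finally, if $\eps=0$ and $a_i>0$, then $A_i>0$, so $p_i\geq p'\geq1$. This is (S3).
\end{proof}

\subsection{Data with a non-real critical value}\label{sec:nonreal}
By Theorem~\ref{thm:count}, a realizable datum has a shape. The converse holds as soon as $q\geq1$.

\begin{lem}\label{lem:nonreal}
If $q\geq1$ and $\Lambda$ has a shape, then $\Lambda$ is realizable.
\end{lem}

\begin{proof}
We first show that a splitting exists. Let $m_1\leq\dots\leq m_\ell$ be the parts of some $\kappa_j$. By \eqref{eq:RH} we have $2\ell>n$. If $m_l>l$ for some $l$, then
\[
n\geq(l-1)+(l+1)+2(\ell-l)=2\ell ,
\]
which is impossible. So $m_l\leq l\leq1+m_1+\dots+m_{l-1}$ for all $l$. By induction on $l$, every integer between $0$ and $n$ is a sum of some of the parts.

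We can arrange that $\kappa_1^+$ is non-trivial. If it is trivial and $n$ is even, we exchange $\kappa_1^+$ and $\kappa_1^-$. If it is trivial and $n$ is odd, we first move a part $1$ from $\kappa_1^+$ to $\kappa_1^-$ and then exchange them.

Now $u_1\in U$ and $R_{u_1}=\lceil n_0/2\rceil>0$. By Theorem~\ref{thm:product}, the corresponding term of \eqref{eq:count} is positive.
\end{proof}

\subsection{The exceptional families}\label{sec:exc}
From now on $q=0$. Given a shape, we call an index $i$ \emph{active} if $\nu_i$ is non-trivial. We write $R_i=R_{w_i}$ and $V=\sum v(\nu_i)$. We also put
\[
\delta_i=v(\mu_i)-a_i-b_i .
\]
This number is non-negative, and it is zero exactly when all the parts of $\mu_i$ are $1$ or $2$.

By Lemma~\ref{lem:half}, $2R_i=n_0-|\mu_i|=1+\sum_{j\neq i}v(\mu_j)-\ell(\mu_i)$. Here $\ell(\mu_i)=\eps+x_{i-1}+x_i$, with $x_{i-1}=\sum_{j<i}(b_j-a_j)$ and $x_i=1-\eps+\sum_{j>i}(a_j-b_j)$. Hence
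\begin{equation}\label{eq:R}
2R_i=\sum_{j\neq i}\delta_j+2\sum_{j<i}a_j+2\sum_{j>i}b_j .
\end{equation}

We call a shape \emph{blocked} if it has an active index and $R_i=0$ for all active $i$. By Theorems~\ref{thm:product} and~\ref{thm:count}, the datum $\Lambda$ is realizable if and only if it has a shape which is not blocked.

\begin{lem}\label{lem:blocked}
Let $s$ and $t$ be the smallest and the largest active indices of a blocked shape. Then $s<t$, all the $\delta_j$ vanish, $a_j=0$ for $j<t$, and $b_j=0$ for $j>s$. Every index $i$ with $s\leq i\leq t$ is active and satisfies $|\nu_i|=V$.
\end{lem}

\begin{proof}
An active index satisfies $|\nu_i|=V$ by \eqref{eq:sizes}. If it were the only one, we would have $|\nu_i|=v(\nu_i)$, which is impossible. So $s<t$. The vanishing statements follow from \eqref{eq:R} for $i=s$ and $i=t$. They show that $\mu_i$ is trivial for $s<i<t$. Since $\lambda_i$ is not trivial, such an index is active.
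\end{proof}

\begin{lem}\label{lem:exc}
If $\Lambda$ belongs to {\rm(E1)}, {\rm(E2)} or {\rm(E3)}, then all its shapes are blocked.
\end{lem}

\begin{proof}
Since $\Lambda$ is paired, the parts of $\mu_i$ greater than $2$ come in pairs of equal parts. We show in each case that all the $\delta_i$ and all the $R_i$ vanish. A part of some $\lambda_i$ greater than $2$ then gives an active index, so the shape is blocked.

In case (E1), at most one index has $a_i+b_i>0$. Since $x_0=x_k=0$, all the $x_i$ vanish, and so do the $a_i,b_i,p_i$. Each $\mu_i$ has a single part, which must be $1$.

In case (E2), condition (S1) gives $p_1=a_1=p_2=b_2=0$ and $b_1=a_2$. Each $\mu_i$ has a single odd part, which is $1$. If one of the $\lambda_i$ has exactly one even part, then $b_1=a_2\leq1$. So under either alternative all the even parts of the $\mu_i$ are equal to $2$.

In case (E3), $p_1=a_1=0$ and $x_1=b_1$ is odd. Then $p_2\geq1$ by (S3), so $p_2=1$, $b_2=0$ and $a_2=b_1-1$. The odd parts of $\mu_2$ are ones. If $e_1=1$, then $\mu_1=(2)$ and $a_2=0$. So again all the even parts of the $\mu_i$ are equal to $2$.

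In the three cases, \eqref{eq:R} gives $R_i=0$ for all $i$.
\end{proof}

\begin{lem}\label{lem:converse}
If $\Lambda$ has a shape and all its shapes are blocked, then $\Lambda$ belongs to {\rm(E1)}, {\rm(E2)} or {\rm(E3)}.
\end{lem}

\begin{proof}
Choose a shape with $V$ minimal, and let $s<t$ be as in Lemma~\ref{lem:blocked}. All the parts of the $\mu_i$ are $1$ or $2$. Since $b_i=0$ for $i>s$, we have
\begin{equation}\label{eq:above}
p_i=x_i\geq x_k=1-\eps\qquad(i>s).
\end{equation}
We obtain three constraints by modifying the shape.

\smallskip
(a) \emph{If $p_i\geq1$, all the odd parts of $\nu_i$ are equal to $1$. If $a_i+b_i\geq2$, all the even parts of $\nu_i$ are equal to $2$.}

Otherwise $\nu_i$ has a part $m>2$ and $\mu_i$ has two equal parts $m'$ of the same parity as $m$. Replace these two parts of $\mu_i$ by $m,m$, and the part $m$ of $\nu_i$ by $m'$. The new shape has $\delta_i>0$, so it is not blocked.

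\smallskip
(b) \emph{Every active index satisfies $p_i\leq1-\eps$.}

Suppose that $i$ is active and $p_i\geq2-\eps$. By (a), $\nu_i$ has an even part $m$. Replace two ones of $\mu_i$ by $m,m$, the part $m$ of $\nu_i$ by $1$, and $(a_i,b_i,p_i)$ by $(a_i+1,b_i+1,p_i-1)$. Conditions (S1)--(S3) still hold. In the new shape $a_i$ and $b_i$ are both positive. By Lemma~\ref{lem:blocked} it is not blocked.

\smallskip
(c) \emph{At most one of the $\nu_i$ has an even part.}

Otherwise take $i<j$ such that $\nu_i$ and $\nu_j$ have even parts and the $\nu_l$ with $i<l<j$ have none. For such an $l$ we have $|\nu_l|=V$ and $v(\nu_l)\leq V-2$, so $\nu_l$ has at least two parts. Remove one even part from $\nu_i$, one from $\nu_j$, and two parts from each $\nu_l$. Add two copies of each removed part to the corresponding $\mu$. Increase $b_i$, $a_j$ and the $p_l$ by $2$. Then (S1) and (S2) hold, and (S3) holds by \eqref{eq:above}. The new shape has a smaller $V$, a contradiction.

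\smallskip
There are at least two active indices. By (c), one of them carries an odd part greater than $2$. Since the $\mu_i$ have no part greater than $2$, the datum is paired.

We also note two facts. If $p_s=0$, then $\sum_{j<s}b_j=x_{s-1}=0$, so $\lambda_j$ would be trivial for $j<s$; hence $s=1$. In the same way, if $p_t=1-\eps$, then $\sum_{j>t}a_j=0$, and hence $t=k$.

\smallskip
\emph{Odd degree.} By (b), $p_i=0$ for $s\leq i\leq t$. So $s=1$ and $t=k$. The numbers $x_1,\dots,x_{k-1}$ have a common value $x=b_1=a_k$. If $k\geq3$, then $x=p_2=0$.

If $x=0$, the $\mu_i$ have no even part, and (c) shows that $\Lambda$ belongs to (E1). Otherwise $k=2$. If $x=1$, then by (c) one of the $\lambda_i$ has exactly one even part. If $x\geq2$, then by (a) all the even parts are equal to $2$. In both cases $\Lambda$ belongs to (E2).

\smallskip
\emph{Even degree.} By (b) and \eqref{eq:above}, $p_i=1$ for $s<i\leq t$. By (a), each of these $\nu_i$ has an even part. By (c), $t=s+1$ and $\nu_s$ has no even part. Then (a) gives $p_s=0$. So $s=1$ and $t=k=2$, and
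\[
\mu_1=(2^{x}),\qquad \mu_2=(2^{x-1},1,1)
\]
for some $x\geq1$. Moreover $e_1=x$, and the odd parts of $\lambda_2$ are ones by (a).

If $x$ were even, there would be a shape with $\mu_1$ empty, $\mu_2=(2)$ and $b_2=1$. By Lemma~\ref{lem:blocked} it would not be blocked. So $x$ is odd. If $x\geq3$, then by (a) all the even parts are equal to $2$. Thus $\Lambda$ belongs to (E3).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:odd} and~\ref{thm:even}]
By Proposition~\ref{prop:shape}, the inequalities are equivalent to the existence of a shape. They are therefore necessary. If $q\geq1$ they are sufficient by Lemma~\ref{lem:nonreal}, and the datum is not paired. If $q=0$, Lemmas~\ref{lem:exc} and~\ref{lem:converse} show that a datum with a shape fails to be realizable exactly when it belongs to one of the three families.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Order of the critical values: proof of Proposition~\ref{prop:order}}
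The families (E1) and (E2) do not depend on the order, and neither does $A_i+B_i=\sum_{j\neq i}e_j$. The number $\alpha_i$ is odd. So the first inequality in \eqref{eq:odd} holds for every order, including one in which $\lambda_i$ comes first, if and only if $\alpha_i=1$. The second inequality then reads $\beta_i\leq\sum_{j\neq i}e_j$.

For odd $n\geq7$, take the partition $(4,2,1^{n-6})$ and $n-5$ partitions $(2,1^{n-2})$, with $q=0$. This datum satisfies the conditions and is not paired. By \cite[Theorem~4]{IZ}, the signed count in odd degree vanishes as soon as two different even parts each occur an odd number of times in the same profile. This is the case here.

\subsection{Symmetric plane trees: proof of Proposition~\ref{prop:trees}}
If a real polynomial $P$ has two critical values $w_1<w_2$, then $P^{-1}([w_1,w_2])$ is a bicoloured plane tree invariant under conjugation. Its black and white degrees are the two profiles. Every bicoloured plane tree with a colour-preserving mirror symmetry arises in this way \cite[\S\S2--3]{IZ}. In odd degree we can make the leading coefficient positive by $z\mapsto-z$. The proposition is therefore Theorem~\ref{thm:odd} for $k=2$ and $q=0$.

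\subsection{Fields of definition: proof of Proposition~\ref{prop:fields}}
A real embedding of $K$ would send $P$ to a real polynomial with the same critical values and the same profiles. Since the degree is odd, a real affine substitution would normalize it. This contradicts Theorem~\ref{thm:odd}. The pair $\lambda_1=\lambda_2=(3^{2a},1^{2a+1})$ satisfies \eqref{eq:RH} with $n=8a+1$ and belongs to (E1).

\end{document}
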